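\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{Representation Numbers and the Failure of Log-Concavity\\ for BPS Invariants of Plane Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su, Xie, and Yu conjectured that the ruling polynomial of a positive braid closure has log-concave coefficients, the main case being the BPS invariants (Severi multiplicities) of a plane curve singularity. We show that the conjecture fails for the ordinary $r$-fold point when $r\geq 10^{10}$, and for every singularity with sufficiently many branches of bounded pairwise complexity. To do this, we view the link of a singularity of multiplicity $m$ as a Legendrian satellite and prove that (i) slightly above $q=1$ its ruling polynomial is already governed by a total $m$-dimensional representation number, while (ii) its coefficients of small degree grow too slowly for a log-concave sequence to reach that size. We also give counterexamples that are a $4$-braid link and an $8$-braid knot.
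\end{abstract}

\section{Introduction}

This article applies ruling polynomials of Legendrian satellites to a problem in enumerative geometry. Let $C$ be a germ of a reduced complex plane curve with $r$ branches and $\delta$-invariant $\delta$, and let $C^{[l]}$ be its punctual Hilbert scheme of length $l$. Following Pandharipande and Thomas \cite{PT}, the {\it BPS invariants} $b_0(C),\ldots,b_\delta(C)$ are defined by
\[
\sum_{l\geq 0}\chi\big(C^{[l]}\big)q^l=(1-q)^{-r}\sum_{h=0}^{\delta}b_h(C)\,q^{\delta-h}(1-q)^{2h}.
\]
Shende \cite{Sh} identified $b_h(C)$ with the multiplicity, in the base of a versal deformation, of the Severi stratum of curves of cogenus at least $\delta-h$. In particular, these integers are positive. They entered knot theory through a conjecture of Oblomkov and Shende \cite{OS}, proved by Maulik \cite{Ma}, by which they form the extreme row of the HOMFLY-PT polynomial of the link of $C$. This link is the closure of a positive braid, so a theorem of Rutherford \cite{Ru} shows that the same row counts normal rulings, in the sense of \cite{ChP,Fu}, of a Legendrian representative. Thus the BPS invariants are the coefficients of a normalized ruling polynomial.

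A sequence of positive numbers $b_h$ is {\it log-concave} if the ratios $b_{h+1}/b_h$ are non-increasing. Su, Xie, and Yu recently proposed the following, with singularities as their primary interest.

\begin{Conjecture}[{\cite[Conjecture~2.3]{SXY}}]\label{conj}
The coefficients of the normalized ruling polynomial of a positive braid closure are log-concave. In particular, the BPS invariants of a plane curve singularity are log-concave.
\end{Conjecture}

Their evidence includes all positive braids with at most $6$ strands and at most $15$ crossings. Capovilla-Searle and Pan \cite{CP} showed that ruling polynomials of general Legendrian links obey no such restriction but, as is pointed out in \cite{SXY}, this does not decide the conjecture. Our main result is that it fails for a union of lines.

\begin{Theorem}\label{thm:lines}
Let $C$ be the ordinary $r$-fold point $x^r=y^r$, with $r\geq 10^{10}$. There are indices $i<j$ such that
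\[
\frac{b_{i+1}(C)}{b_i(C)}\leq 17\,r^{3/2}<\frac{r^2}{10(\log r)^2}\leq\frac{b_{j+1}(C)}{b_j(C)}.
\]
\end{Theorem}

This is not a special feature of lines. Nor is the failure a near miss, as the ratios rebound by a power of $r$.

\begin{Theorem}\label{thm:general}
For every $M\geq 1$ there are $r_0$ and $\eta>0$ with the following property. If $C$ has $r\geq r_0$ branches, and the union of any two of them has $\delta$-invariant at most $M$, then there are indices $i<j$ such that
\[
\frac{b_{j+1}(C)}{b_j(C)}\geq r^{\eta}\,\frac{b_{i+1}(C)}{b_i(C)}.
\]
\end{Theorem}

For instance, Theorem~\ref{thm:general} applies with $M=8$ to the unions of cusps $\prod_{k=1}^r(y^2-kx^3)=0$. Either theorem gives:

\begin{Corollary}
Conjecture~\ref{conj} is false, even for plane curve singularities.
\end{Corollary}

Among general positive braids there are much smaller counterexamples.

\begin{Theorem}\label{thm:small}
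The normalized ruling polynomial of $\sigma_1^{21}\sigma_3^{21}\sigma_2\sigma_1^{21}\sigma_3^{21}\sigma_2^{28}$ is not log-concave. There are also positive $8$-braids that close to knots and whose normalized ruling polynomials are not log-concave.
\end{Theorem}

Our approach to Theorems~\ref{thm:lines} and~\ref{thm:general} shares its use of satellites and the symmetrizer with the articles of Leverson--Rutherford \cite{LR} and Murray--Rutherford \cite{MR}. Extending the case $m=1$ from \cite{HR}, they show that a weighted sum of (reduced, in the ungraded case) ruling polynomials of $m$-stranded satellites of a Legendrian knot $K$ counts the $m$-dimensional representations of the contact homology DG-algebra of $K$ over $\F_q$. The weights are those of the symmetrizer, so this count is a specialization of the $m$-colored HOMFLY-PT or Kauffman polynomial. We estimate the ruling polynomial of one satellite by its symmetrizer term, which can be written in terms of a representation number. The link of a singularity of multiplicity $m$ is an $m$-stranded satellite of the Legendrian unknot, and its pattern is twisted enough for the symmetrizer to dominate all other colors once $q-1$ exceeds a constant times $(\log m)/m$. At such a value of $q$ the ruling polynomial is superexponentially large in $m$.

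On the other hand, a ruling with few switches between different branches breaks into pieces that each involve only a few branches. This makes the first coefficients grow like those of an exponential series. At the same value of $q$, the corresponding terms of the ruling polynomial reach a modest maximum and then begin to fall. A log-concave sequence cannot rise again, and this is the contradiction.

The article proceeds as follows. Section~\ref{sec:rulings} reviews ruling polynomials of positive braids and links of singularities. In Section~\ref{sec:rep}, we compare them with representation numbers (see Proposition~\ref{prop:main}). Section~\ref{sec:low} bounds the coefficients of small degree (see Proposition~\ref{prop:head}), and Section~\ref{sec:proofs} combines the two estimates to prove Theorems~\ref{thm:lines} and~\ref{thm:general}. In Section~\ref{sec:few}, we prove Theorem~\ref{thm:small} by a separate argument and state which cases remain undecided.

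\section{Ruling polynomials of positive braids}\label{sec:rulings}

In this section, we express the ruling polynomial of a positive braid closure as a trace on the Hecke algebra, and we record what we need about braids of singularities. All of this material is known. Throughout,
\[
z=q^{1/2}-q^{-1/2},\qquad x=z^2,\qquad [m]_q!=\prod_{k=1}^m\frac{q^k-1}{q-1}.
\]

\subsection{Rainbow closures and the Hecke algebra}

Let $\beta$ be a positive braid word on $m$ strands. Its {\it rainbow closure} is the Legendrian link whose front consists of $m$ nested two-cusped unknots, with $\beta$ inserted into the $m$ upper strands. A {\it normal ruling} $\rho$ is a set of crossings, called {\it switches}, subject to two conditions.
\begin{itemize}\itemsep=0pt
\item[(i)] Resolving the switches horizontally leaves $m$ closed curves, each with one left and one right cusp.
\item[(ii)] The two curves that meet at a switch are nested, rather than interlaced, on a vertical line just before the switch.
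\end{itemize}
All crossings have degree $0$, so graded and ungraded rulings coincide. The {\it ruling polynomial} is $R_\beta=\sum_\rho z^{|\rho|-m}$.

\begin{Definition}
If the closure of $\beta$ has $r$ components, the {\it degree} of a ruling is $h(\rho)=\frac12(|\rho|-m+r)$. The {\it normalized ruling polynomial} is
\[
B_\beta(x)=z^rR_\beta=\sum_\rho x^{h(\rho)}=\sum_h b_hx^h.
\]
\end{Definition}

Let $H_m$ be the Hecke algebra of $S_m$ with quadratic relation $\sigma_i^2=1+z\sigma_i$, and let $T_w$ be its basis of positive permutation braids. Let $\tau$ be the trace with $\tau(T_uT_v)=\delta_{uv,1}$. We write $\Delta=T_{w_0}$ for the half twist, so $\Delta^2$ is central. The following formula is a version of the full twist formula of K\'alm\'an \cite{Ka2}.

\begin{Lemma}\label{lem:trace}
We have $R_\beta=z^{-m}\tau(\beta\Delta^2)$.
\end{Lemma}

\begin{proof}
Sweep through $\beta$ from left to right. A ruling pairs the upper strands with the lower ones, and we record the pairing by a permutation $w$ whose inversions are the nested pairs. At both ends $w=w_0$. At a crossing $\sigma_i$, we may either replace $w$ by $ws_i$, or switch and keep $w$. By (ii), a switch is allowed exactly when $ws_i<w$. This is the multiplication rule
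\[
T_w\sigma_i=\begin{cases}T_{ws_i},& ws_i>w,\\ T_{ws_i}+zT_w,& ws_i<w.\end{cases}
\]
Therefore $\sum_\rho z^{|\rho|}$ is the coefficient of $T_{w_0}$ in $T_{w_0}\beta$, which is $\tau(\Delta\beta\Delta)$.
\end{proof}

\subsection{Links of singularities}

Let $C$ have branches $C_1,\ldots,C_r$ and multiplicity $m=m(C)$. For a non-empty $S\subset\{1,\ldots,r\}$, write $C_S$ for the union of the corresponding branches. Project along a line that is not tangent to any branch. The Puiseux expansions present the link of $C$ as the closure of a positive $m$-braid; see \cite{BK}. Blowing up the origin removes one full twist and leaves the braids of the germs of the strict transform, which are again positive. The braid may therefore be taken of the form
\begin{equation}\label{eq:twist}
\beta=\Delta^2\beta',\qquad \beta'\ \text{positive}.
\end{equation}
For the ordinary $r$-fold point, $m=r$ and $\beta=\Delta^2$.

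Deleting strands from $\beta$ gives a positive braid $\beta_S$ for $C_S$. Its Seifert surface is the Milnor fiber, whose first Betti number is $2\delta(C_S)-|S|+1$. Hence
\begin{equation}\label{eq:length}
\beta_S\ \text{has}\ m(C_S)\ \text{strands and}\ 2\delta(C_S)+m(C_S)-|S|\ \text{crossings}.
\end{equation}
We will use the results quoted in the introduction in the following form.

\begin{Theorem}[\cite{Ma,Ru,Sh}]\label{thm:known}
If a positive braid $\beta$ closes to the link of $C$, then $B_\beta(x)=\sum_{h=0}^\delta b_h(C)x^h$. Moreover, $b_h(C)\geq 1$ for $0\leq h\leq\delta$.
\end{Theorem}

\section{Relation to representation numbers}\label{sec:rep}

In this section, we decompose $R_\beta$ according to colors and show that one color, corresponding to a total representation number, accounts for nearly all of it. This provides lower bounds for $B_\beta(x)$ at small values of $x$.

\subsection{The decomposition by colors}

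For a Legendrian knot $K$, the {\it total $m$-dimensional representation number} $\Rep(K,\F_q^m)$ is a normalized count of the representations of its contact homology DG-algebra on $\F_q^m$. In the $2$-graded case, it is shown in \cite{LR} to equal the {\it $m$-colored ruling polynomial}
\[
\frac{1}{[m]_q!}\sum_{w\in S_m}q^{\ell(w)/2}R_{S(K,T_w)},
\]
where $S(K,\gamma)$ is the Legendrian satellite with pattern $\gamma$. The ungraded counterpart is \cite[Theorem~1.1]{MR}. For the standard Legendrian unknot $U$, both versions have the value
\begin{equation}\label{eq:repU}
\Rep(U,\F_q^m)=\frac{q^{m^2/2}}{|{\rm GL}(m,\F_q)|}=\frac{1}{z^m[m]_q!}.
\end{equation}
We use the last expression to extend $\Rep(U,\F_q^m)$ to all real $q>1$.

The rainbow closure of $\beta$ is the satellite $S(U,\beta\Delta^2)$, and Lemma~\ref{lem:trace} lets us compare its ruling polynomial with \eqref{eq:repU}. Fix a real number $q>1$. For a partition $\lambda$ of $m$, let $\chi_\lambda$ be the irreducible character of $H_m$ and $f_\lambda$ its dimension. Put $\nu(\lambda)=\sum_i\binom{\lambda_i}{2}$, and let $\lambda'$ be the conjugate partition. We recall three standard facts; see \cite{GP} and \cite[Corollary~7.21.5]{St}.
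\begin{itemize}\itemsep=0pt
\item[(H1)] We have $[m]_q!\,\tau=\sum_\lambda D_\lambda(q)\chi_\lambda$. The generic degree $D_\lambda$ is a polynomial with non-negative coefficients, of degree $\binom m2-\nu(\lambda)$, with $D_\lambda(1)=f_\lambda$. In particular, $D_{(m)}=1$.
\item[(H2)] The full twist $\Delta^2$ acts in the representation $\lambda$ by the scalar $q^{\nu(\lambda)-\nu(\lambda')}$.
\item[(H3)] Each representation has an inner product for which the $\sigma_i$ are self-adjoint. Their eigenvalues lie in $\{q^{1/2},-q^{-1/2}\}$, and $\sigma_i$ acts by $q^{1/2}$ when $\lambda=(m)$.
\end{itemize}
For $\beta$ as in \eqref{eq:twist}, Lemma~\ref{lem:trace}, (H1), and (H2) give
\begin{equation}\label{eq:colors}
R_\beta=\Rep(U,\F_q^m)\sum_{\lambda}D_\lambda(q)\,q^{2\nu(\lambda)-2\nu(\lambda')}\,\chi_\lambda(\beta').
\end{equation}
If $\beta$ has $\ell$ crossings, then the term of the symmetrizer $\lambda=(m)$ is
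\begin{equation}\label{eq:mainterm}
\mathcal M_\beta=q^{(\ell+m(m-1))/2}\,\Rep(U,\F_q^m).
\end{equation}

\subsection{Dominance of the symmetrizer}

The estimate in part (2) below follows the method used by Diaconis and Ram \cite{DR} to bound mixing times of Markov chains on $S_m$.

\begin{Proposition}\label{prop:main}
Let $\beta=\Delta^2\beta'$ with $\beta'$ a positive $m$-braid, and let $q>1$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $\beta'$ is trivial, then $R_\beta\geq\mathcal M_\beta$.
\item[$(2)$] In general, $\big|R_\beta/\mathcal M_\beta-1\big|\leq\exp\big(m^2q^{-m/2}\big)-1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
When $\beta'$ is trivial, every term of \eqref{eq:colors} is positive. This proves (1).

For (2), let $\ell'$ be the length of $\beta'$. By (H3) we have $|\chi_\lambda(\beta')|\leq f_\lambda q^{\ell'/2}$, with equality for $\lambda=(m)$. By (H1) we have $D_\lambda(q)\leq f_\lambda q^{\binom m2-\nu(\lambda)}$. The absolute value of the $\lambda$ term, divided by $\mathcal M_\beta$, is therefore at most
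\[
f_\lambda^2\,q^{\binom m2-\nu(\lambda)}\,q^{2\nu(\lambda)-2\binom m2}=f_\lambda^2\,q^{\nu(\lambda)-\binom m2}.
\]
Suppose that $\lambda_1=m-k$. Then $\nu(\lambda)\leq m(\lambda_1-1)/2$, so the exponent on the right is at most $-mk/2$. A standard tableau of shape $\lambda$ is determined by the set of $k$ entries outside its first row and by their arrangement in the remaining rows. Since $\sum_{\mu\vdash k}f_\mu^2=k!$, it follows that
\[
\sum_{\lambda_1=m-k}f_\lambda^2\leq\binom mk^2k!\leq\frac{m^{2k}}{k!}.
\]
Summing $\big(m^2q^{-m/2}\big)^k/k!$ over $k\geq 1$ proves (2).
\end{proof}

\begin{Corollary}\label{cor:lower}
Let $\beta$ be the braid of a singularity $C$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $C$ is the ordinary $r$-fold point, $r\geq 2$, then there is a positive $x_0\leq 5(\log r)^2/r^2$ with
\[
B_\beta(x_0)\geq(\log r)^{r-1}.
\]
\item[$(2)$] If $C$ has sufficiently large multiplicity $m$, then there is a positive $x_0\leq 5\big(\log(3m^2)\big)^2/m^2$ with
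\[
B_\beta(x_0)\geq\tfrac12(3m)^{m-1}.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Write $q=e^t$. For $0<t\leq 1$, we have $x=4\sinh^2(t/2)\leq\frac54t^2$ and $1-q^{-1}\geq t/2$.

For (1), take $t=2(\log r)/r$, so that $q^{r/2}=r$. Here $m=r$ and $\ell=r(r-1)$. Proposition~\ref{prop:main}(1) gives
\[
B_\beta(x)\geq\frac{q^{r(r-1)}}{[r]_q!}=q^{r(r-1)/2}\prod_{k=2}^r\frac{1-q^{-1}}{1-q^{-k}}\geq\big(q^{r/2}(1-q^{-1})\big)^{r-1}\geq(\log r)^{r-1}.
\]

For (2), take $t=2\log(3m^2)/m$, so that $q^{m/2}=3m^2$. We assume that $m$ is large enough for $t\leq1$ and $z\leq 1$. Since $e^{1/3}-1<\frac12$, Proposition~\ref{prop:main}(2) gives $R_\beta\geq\frac12\mathcal M_\beta$. Now use $r\leq m$, $\ell\geq m(m-1)$, and $[m]_q!\leq m!\,q^{m(m-1)/2}$ to obtain
\[
B_\beta(x)\geq\frac{z^{r-m}\,q^{m(m-1)}}{2\,[m]_q!}\geq\frac{(3m^2)^{m-1}}{2\,m!}\geq\tfrac12(3m)^{m-1}.\qedhere
\]
\end{proof}

\section{Rulings of small degree}\label{sec:low}

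We now bound the first coefficients of $B_\beta$ from above. After splitting rulings into connected pieces, we count the pieces directly. In this section $\beta$ is the braid of a singularity $C$ with $r$ branches, and $b_h=b_h(C)$.

\subsection{Connected rulings}

Given a ruling of $\beta_S$, join two elements of $S$ whenever there is a switch between the corresponding components. The ruling is {\it connected} if the resulting graph on $S$ is connected.

\begin{Lemma}\label{lem:genus}
A connected ruling of $\beta_S$ of degree $h$ has $|S|\leq h+1$.
\end{Lemma}

\begin{proof}
Fill each closed curve of the ruling with a disk, and attach a half-twisted band at each switch, as in \cite{Ka1}. This gives an abstract surface with $|S|$ boundary components and Euler characteristic $m(C_S)-|\rho|$. It is orientable because the two strands at a switch point in the same direction, and it is connected because $\rho$ is. If its genus is $g$, then $m(C_S)-|\rho|=2-2g-|S|$. This says that $h=g+|S|-1$.
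\end{proof}

For $h\geq 1$, let $\gamma_h$ be the total number of connected rulings of degree $h$ of all the braids $\beta_S$.

\begin{Lemma}\label{lem:exp}
We have $b_0=\prod_ib_0(C_i)$. For all $J\geq 1$ and $x>0$,
\[
\sum_{h\leq J}b_hx^h\leq b_0\exp\Big(\sum_{h=1}^J\gamma_hx^h\Big).
\]
\end{Lemma}

\begin{proof}
Fix a partition of $\{1,\ldots,r\}$. Condition (i) in the definition of a ruling concerns one closed curve at a time, and condition (ii) concerns only the two curves at a switch. Hence a ruling with no switches between different blocks is the same as a choice of one ruling of $\beta_S$ for each block $S$. The degrees add. Consequently, every ruling of $\beta$ is uniquely a union of connected rulings of braids $\beta_S$, where the sets $S$ form a partition.

By Lemma~\ref{lem:genus}, the pieces of degree $0$ involve single branches. This gives the formula for $b_0$. Since each $b_0(C_i)\geq 1$, once the pieces of positive degree have been chosen there are at most $b_0$ ways to choose the others. If we drop the requirement that the pieces of positive degree be disjoint, we find that $B_\beta(x)$ is bounded coefficient by coefficient by
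\[
b_0\prod_{h\geq 1}(1+x^h)^{\gamma_h},\qquad\text{and so by}\qquad b_0\exp\Big(\sum_{h\geq 1}\gamma_hx^h\Big).
\]
The coefficients of degree at most $J$ in the last series involve only $\gamma_1,\ldots,\gamma_J$.
\end{proof}

\subsection{Bounds for the first coefficients}

\begin{Proposition}\label{prop:head}
The inequality
\begin{equation}\label{eq:head}
\sum_{h\leq J}b_hx_1^h\leq b_0\,e^J
\end{equation}
holds in each of the following situations.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $C$ is the ordinary $r$-fold point with $r\geq 10^{10}$, and
\[
J=\big\lfloor\sqrt r/6\big\rfloor,\qquad x_1=J/r^2.
\]
In this case $b_0=1$.
\item[$(2)$] $C$ has $r\geq 2$ branches, $\delta(C_i\cup C_j)\leq M$ for all $i\neq j$, and
\[
J=\big\lfloor r^{1/(2A+2)}\big\rfloor,\qquad x_1=J/\big(2^{A+1}r^2\big),
\]
where $A$ is a constant depending only on $M$. In this case $b_0\leq 2^{3Mr}$.
\end{enumerate}
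\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:exp}, it suffices to show that $\sum_{h=1}^J\gamma_hx_1^h\leq J$.

\smallskip
{\bf Case (1).} Here $\beta=\Delta^2$, each branch is a single strand, and any two strands cross twice. Thus $b_0=1$, and a ruling of degree $h$ has $2h$ switches. We have $\gamma_1=\binom r2$, so that $\gamma_1x_1\leq J/2$.

Let $2\leq h\leq J$. By Lemma~\ref{lem:genus}, the switches of a connected ruling of degree $h$ lie among the $h(h+1)$ crossings of some set of $h+1$ strands, and they determine the ruling. Using $\binom ab\leq(ea/b)^b$, we get
\[
\gamma_h\leq\binom{r}{h+1}\binom{h(h+1)}{2h}\leq\Big(\frac{er}{h+1}\Big)^{h+1}\Big(\frac{e(h+1)}{2}\Big)^{2h}.
\]
Therefore $\gamma_hx_1^h\leq g_h$, where
\[
g_h=er\,y^h(h+1)^{h-1},\qquad y=\frac{e^3rx_1}{4}\leq\frac{5.03\,J}{r}.
\]
For $h<J$,
\[
\frac{g_{h+1}}{g_h}=y(h+2)\Big(1+\frac1{h+1}\Big)^{h-1}\leq ey(J+1)\leq\frac{13.7\,J(J+1)}{r}<\frac12.
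\]
It follows that $\sum_{h=2}^Jg_h\leq 2g_2=6er\,y^2\leq 413\,J^2/r<12\leq J/2$.

\smallskip
{\bf Case (2).} Recall that
\[
\delta(C_S)=\sum_{i\in S}\delta(C_i)+\sum_{i<j\in S}C_i\cdot C_j,\qquad C_i\cdot C_j\geq m(C_i)\,m(C_j).
\]
For $|S|=v$, the hypothesis thus gives $m(C_S)\leq Mv$ and $\delta(C_S)\leq Mv^2$. By \eqref{eq:length}, the braid $\beta_S$ has at most $3Mv^2$ crossings. Taking $v=1$ shows that $b_0(C_i)\leq 2^{3M}$, which gives the bound on $b_0$.

A connected ruling of $\beta_S$ of degree $h\geq 1$ has $v\leq h+1\leq 2h$. It has exactly $2h+m(C_S)-v$ switches, and this number is at most $(2M+2)h$. So there are at most $(12Mh^2)^{(2M+2)h}$ such rulings. There are at most $r^{h+1}$ choices of $S$. Choose $A$ so that $(12Mh^2)^{2M+2}\leq(2h)^A$ for all $h\geq 1$. Then
\[
\gamma_h\leq r^{h+1}(2h)^{Ah}.
\]
For $h=1$ this gives $\gamma_1x_1\leq J/2$. For $2\leq h\leq J$ it gives
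\[
\gamma_hx_1^h\leq r\Big(\frac{J^{A+1}}{2r}\Big)^h\leq r\big(2\sqrt r\big)^{-h}.
\]
These terms add up to at most $\frac12\leq J/2$.
\end{proof}

\section{The failure of log-concavity}\label{sec:proofs}

In this section, we combine Corollary~\ref{cor:lower} with Proposition~\ref{prop:head}. The two estimates are linked by an elementary observation.

\begin{Lemma}\label{lem:rebound}
Let $B(x)=\sum_{h=0}^\delta b_hx^h$ have positive coefficients, let $J\geq1$, and let $0<x_0\leq x_1$. Suppose that \eqref{eq:head} holds and that $B(x_0)>2b_0e^J$. Then there are indices $i<J\leq j<\delta$ with
\[
\frac{b_{i+1}}{b_i}\leq\frac{e}{x_1}\qquad\text{and}\qquad\frac{b_{j+1}}{b_j}>\frac{1}{2x_0}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:head}, the terms of $B(x_0)$ of degree at most $J$ add up to at most $b_0e^J$. In particular, $J<\delta$. Also, $b_J/b_0\leq(e/x_1)^J$, so one of the first $J$ ratios is at most $e/x_1$.

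If $b_{j+1}/b_j\leq 1/(2x_0)$ for all $j\geq J$, then
\[
\sum_{h>J}b_hx_0^h\leq b_Jx_0^J\sum_{k\geq1}2^{-k}\leq b_0e^J.
\]
This would give $B(x_0)\leq 2b_0e^J$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The function $\sqrt r/(\log r)^2$ is increasing for $r\geq 10^{10}$, and $170(\log 10^{10})^2<90200<10^5$. Hence
\begin{equation}\label{eq:numeric}
\sqrt r>170(\log r)^2,
\end{equation}
which is the middle inequality of the theorem.

Take $x_0$ from Corollary~\ref{cor:lower}(1), and take $J$ and $x_1$ from Proposition~\ref{prop:head}(1). By \eqref{eq:numeric} we have $J\geq 5(\log r)^2$, so $x_0\leq x_1$. Moreover, $B_\beta(x_0)\geq(\log r)^{r-1}>2e^J$. The coefficients are positive by Theorem~\ref{thm:known}, so Lemma~\ref{lem:rebound} applies. It remains to note that
\[
\frac{e}{x_1}=\frac{er^2}{J}\leq 17\,r^{3/2}\qquad\text{and}\qquad\frac{1}{2x_0}\geq\frac{r^2}{10(\log r)^2}.\qedhere
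\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $x_0$ from Corollary~\ref{cor:lower}(2), and take $J$ and $x_1$ from Proposition~\ref{prop:head}(2). Since $m\geq r$ and $\log(3m^2)/m$ decreases for $m\geq2$, we have $x_0\leq 5\big(\log(3r^2)\big)^2/r^2$. Put $\eta=1/(2A+3)$. For all $r$ beyond a bound depending only on $M$,
\[
\frac{x_1}{2e\,x_0}\geq\frac{J}{10e\cdot2^{A+1}\big(\log(3r^2)\big)^2}\geq r^\eta
\]
and
\[
B_\beta(x_0)\geq\tfrac12(3r)^{r-1}>2\cdot 2^{3Mr}e^J\geq 2b_0e^J.
\]
Lemma~\ref{lem:rebound} now provides the indices $i<j$.
\end{proof}

\begin{Remark}
By \cite{GL1}, the polynomial $z^rB_{\Delta^2}(z^2)$ is the Kazhdan--Lusztig polynomial $\widetilde R_{e,w}(z)$ for the Grassmannian permutation $w=(r+1,\ldots,2r,1,\ldots,r)$ in $S_{2r}$. Theorem~\ref{thm:lines} therefore also contradicts Brenti's conjecture \cite{Br} that the non-zero coefficients of $\widetilde R$-polynomials are log-concave. We make no claim of priority for the failure of that conjecture.
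\end{Remark}

\section{The case of few strands}\label{sec:few}

The preceding argument needs many components. We finish by proving Theorem~\ref{thm:small}, which shows that this is not necessary for general positive braids. The examples adapt the trees with non-log-concave independence polynomials found by Kadrawi and Levit \cite{KL}. We use long pendant paths in place of vertices of large valence, so that the trees come from braids.

\subsection{Braids from trees}

A {\it brick} of a positive braid word is a pair of successive occurrences of one generator. In the {\it brick graph}, two bricks are adjacent if they share a crossing, or if they belong to generators $\sigma_i$, $\sigma_{i+1}$ and their four crossings alternate in the word. Galashin and Lam \cite[Theorem~2.9]{GL2}, in the case of plabic fences, identify the extreme HOMFLY-PT coefficient with the point count of a cluster variety. For a tree, that count is given by Lam and Speyer \cite[Proposition~3.9]{LS}; see also \cite{Sc}. Together with \cite{Ru}, these results say the following.

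\begin{Proposition}[\cite{GL2,LS}]\label{prop:tree}
Suppose that $\beta$ involves every generator and that its brick graph is a tree $T$. Then
\[
zR_\beta=Z(T):=\sum_Iz^{|T|-2|I|},
\]
where $I$ runs over the independent sets of vertices of $T$.
\end{Proposition}

For paths with $2k-1$ and $2k$ vertices, $Z$ equals $z^{-1}E_k(x)$ and $O_k(x)$ respectively, where
\[
E_k=\sum_{j\geq0}\binom{k+j}{2j}x^j,\qquad O_k=\sum_{j\geq0}\binom{k+j+1}{2j+1}x^j.
\]

\begin{Lemma}\label{lem:chain}
Let $T$ be obtained from paths $P_1,\ldots,P_k$ by joining one vertex of $P_i$ to one vertex of $P_{i+1}$ for each $i<k$. Then $T$ is the brick graph of a positive braid on $k+1$ strands.
\end{Lemma}

\begin{proof}
We add one generator at a time, using $|P_i|+1$ copies of $\sigma_i$. Suppose that the brick $p\in P_i$ is to be joined to $p'\in P_{i+1}$. Insert the copies of $\sigma_{i+1}$, up to and including the left end of $p'$, just after the left end of $p$. Put the remaining copies at the end of the word. Then $p$ and $p'$ are the only bricks of these two generators that alternate.
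\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

{\bf The link.} The closure of $\sigma_1^{21}\sigma_3^{21}\sigma_2\sigma_1^{21}\sigma_3^{21}\sigma_2^{28}$ has three components. Its brick graph has a vertex $v$, the first brick of $\sigma_2$, that is joined to the centers of two paths with $41$ vertices and to one end of a path with $27$ vertices. Separating the independent sets according to whether they contain $v$, we get
\[
B_\beta(x)=z^2Z(T)=E_{21}^2E_{14}+x^2\,O_{10}^4O_{13}.
\]
Here $E_{21}=1+231x+8855x^2+\cdots$ and $E_{14}=1+105x+1820x^2+\cdots$, while $O_{10}(0)=11$ and $O_{13}(0)=14$. Thus $b_0=1$, $b_1=567$, and
\[
b_2=2\cdot8855+231^2+2\cdot231\cdot105+1820+14\cdot11^4=326375>321489=b_1^2.
\]

\noindent{\bf The knots.} Start with the path $u_1,w_1,v,w_2,u_2$, and join a sixth vertex $w_3$ to $v$. Call this tree $T_0$, and assign the weights
\[
\omega(u_1)=\omega(u_2)=3,\qquad\omega(w_1)=\omega(w_2)=2,\qquad\omega(w_3)=1,\qquad\omega(v)=0.
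\]
Form $T$ by attaching to each vertex $p$ of $T_0$ exactly $\omega(p)$ pendant paths, each having $2N$ new vertices. Lemma~\ref{lem:chain} applies with seven paths. The first is one pendant path at $u_1$. The second and third consist of $u_1$ and of $w_1$, each together with two of its pendant paths. The fourth consists of $v$, $w_3$, and the pendant path at $w_3$. The last three mirror the first three. So $T$ is the brick graph of a positive $8$-braid $\beta$.

The tree $T$ has a perfect matching. The intersection form of the Seifert surface of $\beta$ is a signed adjacency matrix of $T$, so it is unimodular, and $\beta$ closes to a knot. A pendant path contributes $E_N$ to $Z(T)$ if its point of attachment belongs to the independent set, and $O_N$ otherwise. Hence
\[
B_\beta(x)=Z(T)=\sum_Ix^{3-|I|}\,E_N^{\omega(I)}\,O_N^{11-\omega(I)},
\]
where $I$ now runs over the independent sets of $T_0$, and $\omega(I)$ is the total weight of $I$.

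The coefficients of $x^j$ in $E_N$ and $O_N$ are polynomials in $N$ of degrees $2j$ and $2j+1$, with positive leading coefficients. It follows that $b_h$ is a polynomial in $N$ with positive leading coefficient and degree
\[
\max_{|I|\geq 3-h}\big(11-\omega(I)+2(h-3+|I|)\big).
\]
The least weights of independent sets of sizes $3$, $2$, and $1$ are $5$, $3$, and $0$. So $b_0$, $b_1$, and $b_2$ have degrees $6$, $8$, and $11$. Since $6+11>2\cdot 8$, we have $b_0b_2>b_1^2$ for all large $N$. \qed

\begin{Remark}
Our results do not decide whether the BPS invariants of an {\it irreducible} singularity are log-concave: Theorem~\ref{thm:general} requires many branches, and we do not claim that the knots above are algebraic. They also leave open the case of $3$-braids and the weaker property of unimodality. We have not tried to optimize the bound $10^{10}$ in Theorem~\ref{thm:lines}.
\end{Remark}

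\end{document}
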